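\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\el}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title[Irreducible factors of non-symmetric Macdonald polynomials]{The irreducible factors of non-symmetric Macdonald polynomials at every non-zero $q$}
\author{Claude}
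\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the factorization into irreducibles of the permuted-basement Macdonald polynomial $\E^\sigma_\lambda(\x;q,t)$, for every composition $\lambda$, every basement $\sigma$ and every non-zero complex number $q$, with $t$ an indeterminate. If $q$ is a root of unity of order $r$, the polynomial is the product of an explicit monomial, explicit elementary symmetric polynomials in $x_1^r,\dotsc,x_n^r$, and at most one further irreducible factor. For all other $q$ the elementary factors are absent. In three or more variables, all these factors are absolutely irreducible.

At $q=1$ this sharpens the factorization theorem of Alexandersson and Sawhney to a statement that admits no further refinement. The irreducibility proof expands the formula in terms of non-attacking fillings around $t=1$.
\end{abstract}

\maketitle
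\tableofcontents

\section{Introduction}

The non-symmetric Macdonald polynomials originate in work of Macdonald, Opdam and Cherednik \cite{Mac95,Opd95,Che95}. In type $A$ they are generating functions for non-attacking fillings, by a theorem of Haglund, Haiman and Loehr \cite{HHL08}. Allowing any permutation $\sigma\in S_n$ as the basement of these fillings gives the \emph{permuted-basement Macdonald polynomials} $\E^\sigma_\lambda(\x;q,t)$ of \cite{Fer11,Ale19}, in the variables $\x=(x_1,\dotsc,x_n)$.

Alexandersson and Sawhney \cite{AS19} proved that these polynomials factor at $q=1$:
\begin{equation}\label{eq:AS}
\E^\sigma_\lambda(\x;1,t)=\frac{\el_{\lambda'}(\x)}{\el_{\tilde\lambda'}(\x)}\,\E^\sigma_{\tilde\lambda}(\x;1,t).
\end{equation}
Here $\tilde\lambda$ is obtained by replacing the distinct parts of $\lambda$ with $0,1,2,\dotsc$, in order. They also showed that $\E^\sigma_\lambda(\x;1,t)=\el_{\lambda'}(\x)$ when $\lambda$ is a partition. Whether the last factor of \eqref{eq:AS} splits further was examined there only by computer, in examples.

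The specialization $q=1$ had been used earlier by Takemura \cite{Tak97}. It has since been connected with the $t$-PushTASEP \cite{AMW24}, and studied for interpolation polynomials \cite{BW25,BW26}. For \emph{symmetric} Macdonald polynomials, product formulas at roots of unity are due to Descouens and Morita \cite{DM08}, following \cite{LLT94}, and other factorizations are given in \cite{CDL18}. These works exhibit factors, but do not show that the list of factors is complete. Irreducibility theorems are known for Schur polynomials and Weyl characters \cite{DZ09,Raj14}. We are not aware of one for non-symmetric Macdonald polynomials, even with generic $q$.

\subsection{Main results}

Throughout, $t$ is an indeterminate, $q\in\C\setminus\{0\}$, and $r\in\{1,2,\dotsc,\infty\}$ is the multiplicative order of $q$.

Let $\lambda$ be a weak composition with $n$ parts. List the indices $1,\dotsc,n$ as $\pi_1,\dotsc,\pi_n$ so that $\lambda_{\pi_1}\ge\dots\ge\lambda_{\pi_n}$, taking the smaller index first in a tie. For $i\le j$ put
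\begin{equation}\label{eq:m}
m_{ij}=\lambda_{\pi_i}-\lambda_{\pi_j}-[\pi_i>\pi_j],
\end{equation}
where the bracket is $1$ if the inequality holds and $0$ otherwise. The numbers $m_{k,k+1}\geq 0$ are the \emph{gaps} of $\lambda$, and $\lambda$ is \emph{reduced} if all its gaps are less than $r$. Let $\varpi_k$ be the indicator vector of $\{\pi_1,\dotsc,\pi_k\}$, and set
\[
d_k=\Big\lfloor \frac{m_{k,k+1}}{r}\Big\rfloor,\qquad
\lambda^\circ=\lambda-r\sum_{k=1}^{n-1}d_k\varpi_k,\qquad
M^\sigma_\lambda=(x_1\dotsm x_n)^{\min\lambda}\prod_{i>\pi_n}x_{\sigma_i}.
\]
The composition $\lambda^\circ$ is reduced, and it has the same $\pi$ and the same smallest part as $\lambda$. For $r=\infty$ we read $d_k=0$ and $\lambda^\circ=\lambda$.

\begin{theorem}\label{thm:main}
For every $\lambda$, every $\sigma\in S_n$ and every $q\neq0$,
\begin{equation}\label{eq:main}
\E^\sigma_\lambda(\x;q,t)=M^\sigma_\lambda\cdot\prod_{k=1}^{n-1}\el_k(x_1^r,\dotsc,x_n^r)^{d_k}\cdot I,
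\qquad\text{where } I=\frac{\E^\sigma_{\lambda^\circ}(\x;q,t)}{M^\sigma_\lambda}.
\end{equation}
If $m_{1n}(\lambda^\circ)=0$, then $I=1$. Otherwise $I$ is an irreducible polynomial in $\C(t)[\x]$ which is not a monomial. For $n\ge3$, this polynomial and the $\el_k(x_1^r,\dotsc,x_n^r)$ remain irreducible over the algebraic closure of $\C(t)$.
\end{theorem}

At $q=1$, the theorem contains both results of \cite{AS19} quoted above. Indeed, $\lambda$ and $\tilde\lambda$ have the same $\pi$ and hence the same $I$, and $\lambda^\circ$ is constant when $\lambda$ is a partition. It also produces factors that \eqref{eq:AS} does not detect.

\begin{example}
The composition $\lambda=(0,2,3,1,0)$ equals $\tilde\lambda$, so \eqref{eq:AS} says nothing about it. Here $\pi=(3,2,4,1,5)$ and the gaps are $0,1,0,0$. For every $\sigma$ we obtain
\[
\E^\sigma_{(0,2,3,1,0)}(\x;1,t)=\el_2(\x)\,\E^\sigma_{(0,1,2,1,0)}(\x;1,t),
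\]
with both factors irreducible. This corrects a remark in Section~4 of the arXiv version of \cite{AS19}, which suggests that the left hand side is irreducible for $\sigma=(3,1,5,2,4)$.
\end{example}

Taking $q$ transcendental in Theorem~\ref{thm:main} settles the generic case as well.

\begin{corollary}
If $q$ and $t$ are indeterminates, then $\E^\sigma_\lambda(\x;q,t)/M^\sigma_\lambda$ is either $1$ or irreducible in $\mathbb{Q}(q,t)[\x]$.
\end{corollary}

The identity \eqref{eq:main} is the easier part of the theorem. We prove it in Section~\ref{sec:product} by adapting the operator method of \cite{AS19}. It is a non-symmetric counterpart of the formula in \cite{DM08}, and at $q=1$ a multiplication rule of this kind appears to go back to \cite[\S4.1]{Tak97}. The reduced compositions with smallest part $0$ are, for $r=1$, the exponents of the $n!$ descent monomials of \cite{GS84}; compare \cite{Gri09} for Jack polynomials and general $r$. Our main contribution is the irreducibility of $I$, which occupies Sections~\ref{sec:support}--\ref{sec:irr}.

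\section{Preliminaries}

We use the conventions of \cite{AS19}, restated by numbering the boxes. The augmented diagram of $\lambda$ has boxes $(i,c)$ with $1\le i\le n$ and $0\le c\le\lambda_i$. We identify $(i,c)$ with its \emph{position} $nc-i$. The row $\pi_k$ has \emph{rank} $\rk(\pi_k)=k$, and it ends at position $a_k=n\lambda_{\pi_k}-\pi_k$. Then $a_1>\dots>a_n$ and $m_{ij}=\lfloor(a_i-a_j)/n\rfloor$, so
\begin{equation}\label{eq:triangle}
m_{ij}+m_{jk}\le m_{ik}\le m_{ij}+m_{jk}+1\qquad(i\le j\le k).
\end{equation}

A \emph{filling} $U$ assigns a letter in $\{1,\dotsc,n\}$ to each box, with $\sigma_i$ in the basement box $(i,0)$, so that equal letters are at distance at least $n$. This is the usual non-attacking condition.

Let $u$ be a box outside the basement. Write $l(u)$ for the number of boxes weakly to the right of $u$ in its row. The \emph{arm} of $u$ consists of the boxes strictly between $u-n$ and $u$ that lie in rows of larger rank than the row of $u$, and $\arm(u)$ is their number. We call $u$ a \emph{change} of $U$ if its \emph{new letter} $U(u)$ differs from its \emph{old letter} $U(u-n)$. The weight of a change is
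\begin{equation}\label{eq:wt}
\wt(u)=q^{\chi(u)l(u)}\,t^{\co(u)}\,\frac{1-t}{1-q^{l(u)}t^{1+\arm(u)}}.
\end{equation}
Here $\chi(u)=[U(u)>U(u-n)]$, and $\co(u)$ counts the boxes $u'$ in the arm of $u$ for which $(U(u-n),U(u),U(u'))$ is a cyclic shift of an increasing triple.

\begin{definition}[\cite{HHL08,Fer11,Ale19}]
Let $\x^U$ be the product of $x_{U(u)}$ over the boxes outside the basement. Then
\[
\E^\sigma_\lambda(\x;q,t)=\sum_U\x^U\prod_{u\text{ a change of }U}\wt(u).
\]
\end{definition}

This is the standard formula, since descents and coinversion triples occur only at changes. Every denominator contains a positive power of $t$, so $q$ may be specialized. We write $\E_\lambda=\E^{w_0}_\lambda$, where $w_0=(n,\dotsc,1)$.

\begin{example}
We have
\[
\E_{(2,0)}=x_2^2+\frac{(1+q)(1-t)}{1-q^2t}\,x_1x_2+\frac{1-t}{1-q^2t}\,x_1^2.
\]
This is $(x_1+x_2)^2$ at $q=1$ and $x_1^2+x_2^2$ at $q=-1$. For other $q$ it is irreducible over $\C(t)$, by Eisenstein's criterion at $t=1$.
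\end{example}

\subsection{Operators and recurrences}

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and define
\[
T_if=t\,s_if+(1-t)\frac{f-s_if}{x_i/x_{i+1}-1},\qquad
\Omega f=f(x_2,\dotsc,x_n,q^{-1}x_1),\qquad \Phi=x_1\Omega.
\]
The $T_i$ are invertible and satisfy the braid relations, so $T_w$ is defined for $w\in S_n$. We use the following facts. See \cite{Che95,Kno97,Sah96,HHL08} for the first three, and \cite{Fer11,Ale19} for the last.
\begin{enumerate}[(E1)]
\item $\E_{(\lambda_2,\dotsc,\lambda_n,\lambda_1+1)}=q^{\lambda_1}\Phi\,\E_\lambda$.
\item If $\lambda_i<\lambda_{i+1}$, then
\[
\E_{s_i\lambda}=\Big(T_{n-i}+\frac{1-t}{1-q^{\lambda_{i+1}-\lambda_i}t^{\rk(i)-\rk(i+1)}}\Big)\E_\lambda.
\]
\item The $\E_\lambda$ are unitriangular with respect to monomials, with leading term $x_n^{\lambda_1}\dotsm x_1^{\lambda_n}$. They are joint eigenfunctions of the $n$ Cherednik operators, which are products of scalars, the $T_i^{\pm1}$ and $\Omega^{\pm1}$. With a suitable normalization, the eigenvalues are $q^{\lambda_i}t^{-\rk(i)}$ for $1\le i\le n$.
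\item $\E^\sigma_\lambda=t^{-c}\,T_{\sigma w_0}\E_\lambda$, where the integer $c$ depends only on $\sigma$ and $\pi$.
\end{enumerate}
Every composition is reached from $(0,\dotsc,0)$ by the moves in (E1) and (E2).

\section{A product formula at roots of unity}\label{sec:product}

\begin{proposition}\label{prop:product}
If $r<\infty$ and $1\le k<n$, then
$\E^\sigma_{\lambda+r\varpi_k}=\el_k(x_1^r,\dotsc,x_n^r)\,\E^\sigma_\lambda$.
\end{proposition}

\begin{proof}
Multiplication by $P=\el_k(x_1^r,\dotsc,x_n^r)$ commutes with every $T_i$, and with $\Omega$ because $q^r=1$. The compositions $\lambda$ and $\lambda^+=\lambda+r\varpi_k$ have the same $\pi$. By (E4) we may therefore assume $\sigma=w_0$.

Suppose first that $\lambda=0$. By (E3), $P$ is a joint eigenfunction with the same eigenvalues as $\E_0=1$. The $\E_\mu$ with all parts at most $r$ have degree at most $r$ in each variable. Being independent, they span the polynomials with this property. So $P$ is a combination of $\E_\mu$ in which $\mu$ has $\pi=\mathrm{id}$, size $rk$, and all parts in $\{0,r\}$. The only such $\mu$ is $(r^k,0^{n-k})=\lambda^+$, and comparing leading coefficients gives $P=\E_{\lambda^+}$.

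In both moves (E1) and (E2), each row keeps its rank as it moves. Thus the moves commute with $\lambda\mapsto\lambda^+$; note that $\lambda_i<\lambda_{i+1}$ implies $\lambda^+_i<\lambda^+_{i+1}$. Since $q^r=1$, a move is realized by the same operator for $\lambda$ and for $\lambda^+$. This operator commutes with $P$, and the result follows by induction.
\end{proof}

\section{Supports and faces}\label{sec:support}

This section collects facts about the monomials of $\E^\sigma_\lambda$. The supports of the $\E_\lambda$ at generic $q$ are studied in \cite{BB25}; we prove the few statements we need directly.

From now on, \emph{row $k$} means the row of rank $k$, and \emph{letter $k$} means its basement entry. The corresponding variable is $y_k=x_{\sigma(\pi_k)}$. The original order of the letters matters only through $\chi$ and $\co$. We call $2,\dotsc,n-1$ the \emph{middle} indices, and write
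\[
F=\frac{\E^\sigma_\lambda}{\prod_k y_k^{\lambda_{\pi_k}}},\qquad z_k=\frac{y_{k+1}}{y_k},\qquad z=\frac{y_n}{y_1},\qquad m=m_{1n}.
\]
Let $\delta_1,\dotsc,\delta_n$ be the unit vectors. A filling contributes to the monomial $y^\nu$ of $F$ given by its \emph{exponent}
\begin{equation}\label{eq:nu}
\nu=\sum_{u\text{ a change}}l(u)\,(\delta_{\text{new letter}}-\delta_{\text{old letter}}).
\end{equation}

Extend each row infinitely to the left, repeating its basement letter. Translate the positions so that $a_n=0$, and from now on let \emph{column $c$} be the interval $[cn,(c+1)n)$. The basement lies in columns $c\le0$. Every integer less than $n$ is a box, so the distance condition by itself forbids changes in these columns. A filling is thus any filling of the positive columns which, together with the constant columns $c\le 0$, satisfies the distance condition.

Row $i$ has $m_{in}$ boxes in positive columns, so a change in it has $l\le m_{in}$. Letter $i$ occurs $m_{in}+\nu_i$ times in positive columns. If $m_{in}>0$, let $u_i$ be the box of row $i$ in column $1$; then $l(u_i)=m_{in}$. We write $i\prec j$ if row $i$ has a smaller position than row $j$ within a column.

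\begin{lemma}\label{lem:dominance}
Let $s\ge1$ and $\rho$ be integers, and put $\kappa_i=\lfloor(a_i-\rho)/(sn)\rfloor$. Suppose that a filling has exponent $\nu$, and that $s$ divides $l(u)$ for each of its changes $u$. Then for every set $J$ of letters,
\[
\sum_{i\in J}(\kappa_i+\nu_i/s)\le\kappa_1+\dots+\kappa_{|J|}.
\]
\end{lemma}

\begin{proof}
Cut each row into blocks of $s$ boxes, starting from its right end. The filling is constant on blocks. By the distance condition, two blocks with the same letter have right ends at distance at least $sn$. The interval $[\rho+csn,\rho+(c+1)sn)$ contains $N_c=\#\{i:\kappa_i\ge c\}$ right ends, and at most $\min(|J|,N_c)$ of them carry a letter in $J$. Summing over $c>-C$, for large $C$, gives
$\sum_{i\in J}(C+\kappa_i+\nu_i/s)\le\sum_{i\le|J|}(C+\kappa_i)$.
\end{proof}

Take $s=1$. The choice $J=\{1,\dotsc,k\}$ gives $\nu_1+\dots+\nu_k\le0$, so $F$ is a polynomial in $z_1,\dotsc,z_{n-1}$. The choices $(\rho,J)=(a_j,\{j\})$ and $(a_n,\{1,n\})$ give the upper bounds in
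\begin{equation}\label{eq:bounds}
-m_{jn}\le\nu_j\le m_{1j},\qquad \nu_1+\nu_n\le m_{2n}.
\end{equation}

Let $F_{[i,j]}$, in the variables $y_i,\dotsc,y_j$, be the polynomial $F$ of the diagram obtained by deleting all rows except $i,\dotsc,j$. The remaining rows and letters keep their original relative order. By \eqref{eq:m}, the numbers $m_{kk'}$ of the remaining rows do not change. In particular, this operation preserves reducedness.

\begin{lemma}\label{lem:faces}
We have $F|_{z_{n-1}=0}=F_{[1,n-1]}$ and $F|_{z_1=0}=F_{[2,n]}$. In particular, $F$ has constant term $1$.
\end{lemma}

\begin{proof}
Setting $z_{n-1}=0$ selects the fillings with $\nu_n=0$, that is, those with letter $n$ confined to row $n$. They correspond to the fillings of the diagram without row $n$. A change $u$ in row $i$ of that diagram has $l(u)\le m_{i,n-1}$, so $u-n\ge a_{n-1}>a_n$. Hence row $n$ does not meet the arm of $u$, and the weights agree.

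Setting $z_1=0$ selects the fillings with $\nu_1=0$. After column $0$, letter $1$ then occurs $m$ times, in steps of at least $n$ and never beyond $a_1$. So it occupies exactly row $1$. This row meets no arm, and deleting it preserves the weights.
\end{proof}

The next lemma is the familiar symmetry coming from the automorphism of the Dynkin diagram. We refer to it as \emph{duality}. It fixes $z$, exchanges $z_k$ with $z_{n-k}$, and preserves reducedness.

\begin{lemma}\label{lem:duality}
The polynomial $F(y_n^{-1},\dotsc,y_1^{-1})$ is the polynomial $F$ of another shape and basement, for which $m_{ij}$ is replaced by $m_{n+1-j,\,n+1-i}$.
\end{lemma}

\begin{proof}
Adding $1$ to all parts multiplies $\E^\sigma_\lambda$ by $x_1\dotsm x_n$ and does not affect $F$. We use this to define $\E^\sigma_\lambda$ for $\lambda\in\Z^n$; then (E1), (E2) and (E4) still hold. Let $\iota f=f(x_n^{-1},\dotsc,x_1^{-1})$ and $\lambda^*=(-\lambda_n,\dotsc,-\lambda_1)$. Substitution shows that
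\[
\iota\, T_i\,\iota=T_{n-i},\qquad \iota\,\Phi\,\iota=q\,\Phi^{-1}.
\]
Up to translation, the rows of $\lambda^*$ end at the positions $-a_k$, so the ranks are reversed. The map $\lambda\mapsto\lambda^*$ turns the move (E1) into its inverse. It turns the move (E2) at $i$ into the move (E2) at $n-i$, with the same scalar term. By induction, $\iota\E_\lambda$ is proportional to $\E_{\lambda^*}$. By (E4), $\iota\E^\sigma_\lambda$ is proportional to $\E^{w_0\sigma w_0}_{\lambda^*}$. The two normalized polynomials have constant term $1$, so they are equal.
\end{proof}

For a polynomial $f=\sum c_\mu y^\mu$ in $z_1,\dotsc,z_{n-1}$, its \emph{slice through $\nu$} is the polynomial $\sum c_\mu z^{\mu_n}$, summed over all $\mu$ that agree with $\nu$ in the middle coordinates. Multiplying $f$ by a polynomial $h(z)$ multiplies every slice by $h$.

\begin{lemma}\label{lem:short}
Let $s\ge1$ and $2\le k\le n-2$. Put $m'_{ij}=\lfloor m_{ij}/s\rfloor$, and suppose that $m'_{kn}>m'_{k,k+1}+m'_{k+1,n}$. Consider the fillings in which $s$ divides $l(u)$ for every change $u$. One of them has exponent
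\[
\nu=s\,m'_{1,k+1}(\delta_{k+1}-\delta_1)+s\,m'_{kn}(\delta_n-\delta_k),
\]
with $l(u)\in\{s\,m'_{1,k+1},\,s\,m'_{kn}\}$ for each change $u$. If one of them has exponent $\nu+e(\delta_n-\delta_1)$, then $-s\,m'_{k,k+1}\le e\le0$.
\end{lemma}

\begin{proof}
For the first claim, put letter $k+1$ in the last $s\,m'_{1,k+1}$ boxes of row $1$, and letter $n$ in the last $s\,m'_{kn}$ boxes of row $k$.

For the second, use Lemma~\ref{lem:dominance} with $\rho=a_{k+1}$. Then $\kappa_1=m'_{1,k+1}$, $\kappa_k=m'_{k,k+1}$, $\kappa_{k+1}=0$ and $\kappa_n=-m'_{k+1,n}-1$. The $m'_{ij}$ also satisfy \eqref{eq:triangle}, so $m'_{kn}=\kappa_k-\kappa_n$. Thus $\kappa+\nu/s$ has entries $0,\kappa_1,\kappa_k$ in the coordinates $1,k+1,n$, respectively. Let $J_0=\{2,\dotsc,k-1\}\cup\{k+1\}$. The set $J_0\cup\{n\}$ gives $e\le0$, and $J_0\cup\{1\}$ gives $-e/s\le\kappa_k$.
\end{proof}

\section{The expansion at $t=1$}\label{sec:expansion}

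Put $\eps=1-t$ and $\K=\C((\eps))\supset\C(t)$. \emph{Valuation} means order of vanishing in $\eps$, and a bar denotes reduction modulo $\eps$. Congruences between integers or integer vectors are modulo $r$. For $r=\infty$ they are equalities.

Call a change $u$ \emph{free} if $l(u)\equiv0$, and \emph{costly} otherwise. By \eqref{eq:wt},
\begin{equation}\label{eq:leading}
\wt(u)=\begin{cases}
\dfrac{1}{1+\arm(u)}+O(\eps)&\text{if $u$ is free,}\\[3mm]
\dfrac{q^{\chi(u)l(u)}}{1-q^{l(u)}}\,\eps+O(\eps^2)&\text{if $u$ is costly.}
\end{cases}
\end{equation}
So $F$ has coefficients in $\C[[\eps]]$. Its reduction $\bar F$ is a sum with \emph{positive} weights over the \emph{free fillings}, those without costly changes. All exponents in $\bar F$ are $\equiv0$. Putting letter $j$ in the last $l$ boxes of row $i<j$ shows that
\begin{equation}\label{eq:occurs}
(y_j/y_i)^l\text{ occurs in }\bar F\quad\text{if } 0\le l\le m_{ij}\text{ and } l\equiv0.
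\end{equation}

The \emph{type} of a costly change consists of its old letter, its new letter and the residue of $l(u)$. The type determines the leading coefficient in \eqref{eq:leading}. This gives a way to exclude cancellation:
\begin{itemize}
\item[($*$)] Let $p$ be the least number of costly changes among the fillings of exponent $\nu$. If all fillings attaining $p$ have the same multiset of types, then the coefficient of $y^\nu$ in $F$ has valuation exactly $p$.
\end{itemize}
Indeed, the leading coefficients of these fillings are positive multiples of one non-zero complex number.

We write $\deg_{y_j}$ and $\ord_{y_j}$ for the largest and smallest exponent of $y_j$.

\begin{lemma}\label{lem:root}
For $i<j$, the coefficient of $(y_j/y_i)^{m_{ij}}$ in $F$ has valuation $0$ if $m_{ij}\equiv0$, and valuation $1$ otherwise. Consequently,
\begin{equation}\label{eq:degrees}
\deg_{y_j}F=m_{1j},\qquad \ord_{y_j}F=-m_{jn},
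\end{equation}
and $F=1$ if and only if $m=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:faces} we may assume $j=n$, and by \eqref{eq:occurs} that $m_{in}\not\equiv0$. A filling with this exponent has no letter $i$ in positive columns, so $u_i$ is a costly change. If it is the only costly change, then \eqref{eq:nu} forces its new letter to be $n$. Filling the positive part of row $i$ with letter $n$ gives such a filling, so ($*$) applies. The remaining claims follow from \eqref{eq:bounds}.
\end{proof}

Let $S_0$ be the slice of $F$ through $0$. For a middle index $j$, let $S_j$ be the slice of $F$ through $m_{jn}(\delta_n-\delta_j)$. If $m_{jn}\not\equiv0$, then every filling contributing to $S_j$ has a costly change at $u_j$. In that case we may define $L_j=\overline{S_j/\eps}\in\C[z]$, which is non-zero by Lemma~\ref{lem:root}.

\begin{lemma}\label{lem:slice}
Let $j$ be a middle index and $b=m_{jn}$. Suppose that $b\not\equiv0$ and $m\not\equiv0$.
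\begin{enumerate}[(a)]
\item If $z^e$ occurs in $L_j$, then $e\equiv b$ and $e\le b+m_{1j}$.
\item If $m_{in}\equiv0$ for all $i>j$, then the coefficient of $z^m$ in $S_j$ has valuation at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a filling that contributes to $S_j$ and whose only costly change is $u_j$, with new letter $\alpha$. Then $\nu\equiv b(\delta_\alpha-\delta_j)$, so $\alpha\in\{1,n\}$. If $\alpha=1$, then $u_1$ cannot contain letter $1$, and it is a second costly change. Hence $\alpha=n$ and $\nu_n\equiv b$. The occurrences of letter $n$ in positive columns start at $u_j=a_j-(b-1)n$, advance in steps of at least $n$, and do not pass $a_1$. There are therefore at most $b+m_{1j}$ of them.

(b) If $m=b$, this is Lemma~\ref{lem:root}, so let $m>b$. The exponent in question is
\[
\nu=(b-m)\delta_1-b\,\delta_j+m\,\delta_n.
\]
There is a filling $U_0$ with this exponent and exactly two changes. If $1\prec j$, fill the positive part of row $1$ with letter $n$, and that of row $j$ with letter $1$. If $j\prec1$, put letter $n$ in columns $1,\dotsc,b$ of row $j$ and in columns $b+1,\dotsc,m$ of row $1$.

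Now take any filling of exponent $\nu$. The multiplicities $\eta_i=m_{in}+\nu_i$ of the letters in positive columns are a rearrangement of the numbers $m_{in}$. Columns $1,\dotsc,c$ thus contain $\sum_i\min(c,\eta_i)$ boxes, of which letter $i$ fills at most $\min(c,\eta_i)$. So letter $i$ occurs in exactly the positive columns $1,\dotsc,\eta_i$.

We claim that if row $i$ has a change in column $c+1$, then some row $h\prec i$ ends in column $c$. Consider the first change in column $c+1$, say in row $i'\preceq i$. Its new letter also occurs in column $c$, and by the distance condition it occurs there in a row $h\prec i'$. If row $h$ had a box in column $c+1$, that box would not be a change, and the letter would appear twice in the column. This proves the claim.

Since $\eta_1=b<m$, row $1$ has a first change $u$, in a column $c+1$ with $c\le b$. Its old letter is $1$, and $l(u)=m-c$. By the claim, $c=m_{hn}$ for some $h\prec1$. If $c<b$, then $h>j$, so $c\equiv0$. If $c=b$, then $h\le j$, so $a_j\le a_h$ lie in the same column and $j\preceq h\prec1$.

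Suppose that $j\prec1$ and $m\equiv b$. Then $U_0$ has one costly change. By the proof of (a), ($*$) applies with $p=1$.

In all other cases $u$ is costly, so $p=2$. Suppose that $u_j$ and $u$ are the only costly changes, with new letters $\alpha$ and $\beta\ne1$. We compare \eqref{eq:nu} with $\nu$.
\begin{itemize}
\item If $c\equiv0$, then $b\,\delta_\alpha+m\,\delta_\beta\equiv b\,\delta_1+m\,\delta_n$. Hence $\alpha=1$ and $\beta=n$. Letter $1$ can stand in $u_j$ only if $1\prec j$.
\item If $c=b$, then $b\,\delta_\alpha+(m-b)\delta_\beta\equiv m\,\delta_n$, where none of $b$, $m-b$, $m$ is $\equiv0$. Hence $\alpha=\beta=n$. Here $j\prec1$.
\end{itemize}
The shape decides which alternative holds. So both types are determined, and ($*$) applies.
\end{proof}

\begin{lemma}\label{lem:coprime}
If $n\geq3$, $\lambda$ is reduced and $0<m_{2n}<r$, then $\bar S_0$ and $L_2$ are coprime.
\end{lemma}

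\begin{proof}
Put $b=m_{2n}$. If $m\not\equiv0$, then $L_2$ is a multiple of $z^b$ by a scalar, by Lemma~\ref{lem:slice}(a) and $m_{12}<r$. This suffices, as $\bar S_0(0)=1$.

Otherwise $r<\infty$ and $m=r$, because $0<m\le m_{12}+b+1<2r$. The only box that can be a free change is then $u_1$. Row $2$ meets its arm, so $\gamma=1/(1+\arm(u_1))$ is less than $1$. We have $\bar S_0=1+\gamma z^r$.

A filling that contributes to $L_2$ has no changes outside $\{u_1,u_2\}$, and its new letters lie in $\{1,n\}$. Either $u_2$ is the only change and contains $n$, or $u_1$ contains $n$ and $u_2$ contains $1$. The second filling need not exist. Since $|q|=1$, \eqref{eq:leading} gives
\[
L_2=c\,z^b(1+\gamma'z^{r-b}),\qquad c\ne0,\quad|\gamma'|\in\{0,\gamma\}.
\]
A common root would satisfy $|z|^r=|z|^{r-b}=1/\gamma>1$, which is impossible.
\end{proof}

\section{Irreducibility}\label{sec:irr}

We factor $F$ in $\K[z_1,\dotsc,z_{n-1}]$, always normalizing the factors to have constant term $1$. By Gauss's lemma, they then have coefficients in $\C[[\eps]]$. The proof is an induction on $n$ through extreme coefficients, a strategy also used for characters in \cite{Raj14}. A factor depending only on $z$ is invisible on both faces of Lemma~\ref{lem:faces}, so we exclude such factors first.

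\begin{proposition}\label{prop:noz}
Let $n\ge3$ and let $\lambda$ be reduced. If $m_{2n}>0$ or $m_{1,n-1}>0$, then $F$ has no non-constant factor in $\K[z]$.
\end{proposition}

\begin{proof}
By duality we may assume $m_{2n}>0$. Suppose that $F=h(z)f$, where $h$ has degree $d>0$.

\smallskip\noindent\emph{Step 1: $\bar h=1$.}
If $m_{2n}<r$, then $\bar h$ divides $\bar S_0$ and $L_2$, and Lemma~\ref{lem:coprime} applies. Otherwise $\lfloor m_{2n}/r\rfloor>0=\lfloor m_{n-1,n}/r\rfloor$. Hence $\lfloor m_{kn}/r\rfloor>\lfloor m_{k+1,n}/r\rfloor$ for some $2\le k\le n-2$, while $\lfloor m_{k,k+1}/r\rfloor=0$. By Lemma~\ref{lem:short} with $s=r$, some slice of $\bar F$ is a non-zero monomial. It is divisible by $\bar h$, so $\bar h=1$.

\smallskip\noindent\emph{Step 2: the leading coefficient of $h$ has valuation $1$, and $d\equiv m\not\equiv0$.}
By Step 1, this coefficient has positive valuation. The slice $S_0$ has degree $m$, and its leading coefficient has valuation at most $1$ by Lemma~\ref{lem:root}. So both valuations equal $1$, and $m\not\equiv0$. Moreover $z^{m-d}$ occurs in $\bar f=\bar F$, which gives $m-d\equiv0$.

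\smallskip\noindent\emph{Step 3: $m_{jn}\equiv m_{1j}\equiv0$ for all middle $j$.}
Suppose that $m_{jn}\not\equiv0$ for some middle $j$, and take the largest such $j$. Write $S_j=hS'$, where $S'$ is the corresponding slice of $f$. Since $\bar h=1$, the polynomial $S'$ is divisible by $\eps$ and $\overline{S'/\eps}=L_j$. By \eqref{eq:bounds} and Lemma~\ref{lem:slice}(b), $S_j$ has degree $m$ and a leading coefficient of valuation at most $2$. So $S'$ has degree $m-d$ and a leading coefficient of valuation at most $1$. Thus $z^{m-d}$ occurs in $L_j$. As $m-d\equiv0$, this contradicts Lemma~\ref{lem:slice}(a).

This argument uses only the conclusions of Steps 1 and 2, which are invariant under duality. Hence also $m_{1j}\equiv0$ for all middle $j$.

\smallskip\noindent\emph{Step 4: the contradiction.}
By Step 3 and reducedness, $m_{n-1,n}=0<m_{2n}$. So $r<\infty$, and for some $2\le k\le n-2$ we have
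\[
m_{kn}\ge m_{k+1,n}+r>m_{k+1,n}+m_{k,k+1}.
\]
Apply Lemma~\ref{lem:short} with $s=1$. The coefficient of $y^\nu$ is the leading coefficient of its slice of $F$. The filling provided by the lemma is free by Step 3, so this coefficient has valuation $0$. But it is the leading coefficient of $h$ times a coefficient of $f$, which contradicts Step 2.
\end{proof}

\begin{theorem}\label{thm:irr}
If $\lambda$ is reduced and $m>0$, then $F$ is irreducible over $\K$.
\end{theorem}

\begin{proof}
For $n=2$, the polynomial $F$ has degree $m<r$ in $z$. Its reduction is $1$ and its leading coefficient has valuation $1$, so Eisenstein's criterion applies to the reversed polynomial.

Let $n\ge3$, and suppose that $F=fg$ with $f$ and $g$ non-constant. Put $A=m_{1,n-1}$ and $B=m_{2n}$. If $A=B=0$, then $F$ is linear in $z$ by \eqref{eq:triangle} and \eqref{eq:bounds}, which is absurd. So Proposition~\ref{prop:noz} is available.

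If a factor of $F$ restricts to $1$ on $z_{n-1}=0$, then it contains no positive power of $y_j$ for $j<n$. Indeed, its cofactor restricts to $F_{[1,n-1]}$, which by \eqref{eq:degrees} already has the full degree $m_{1j}$ in $y_j$. In the same way, a factor that restricts to $1$ on $z_1=0$ contains no negative power of $y_j$ for $j>1$. A factor with both properties lies in $\K[z]$, so neither $f$ nor $g$ has both.

By induction, each of $F_{[1,n-1]}$ and $F_{[2,n]}$ is irreducible or equal to $1$. On each of the two faces, one of $f$ and $g$ therefore restricts to $1$. After renaming,
\[
f|_{z_1=0}=1,\quad f|_{z_{n-1}=0}=F_{[1,n-1]}\ne1,\qquad
g|_{z_{n-1}=0}=1,\quad g|_{z_1=0}=F_{[2,n]}\ne1.
\]
Thus $f$ is a polynomial in the $y_j/y_1$, and $g$ is a polynomial in the $y_n/y_j$. Also
\begin{equation}\label{eq:AB}
\ord_{y_1}f\le-A<0,\qquad \deg_{y_n}g\ge B>0.
\end{equation}
Setting $z_1=z_{n-1}=0$ gives $F_{[2,n-1]}=1$, so $m_{2,n-1}=0$. By \eqref{eq:triangle} and reducedness, $A\le r$, $B\le r$ and $m\le B+r$.

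\smallskip\noindent\emph{Case 1: $A<r$ or $B<r$.}
By duality we may assume $B<r$. Then $\bar F$ has no negative power of a middle variable, by \eqref{eq:bounds}. The same holds for its factor $\bar g$, so $\bar g\in\C[z]$.

Grade by the total degree in the middle variables. The lowest part of $f$ has degree $0$, and it is the slice $f_0(z)$ of $f$ through $0$. By \eqref{eq:bounds}, $F$ has no terms of degree below $-B$, so neither has $g$. Hence $f_0$ divides the part of $F$ of degree $-B$, and in particular it divides $S_2$. It follows that $\bar f_0$ divides both $L_2$ and $\bar S_0=\bar f_0\,\bar g$. By Lemma~\ref{lem:coprime},
\[
\bar f_0=1,\qquad \bar g=\bar S_0.
\]

If $A=r$, then $m\ge r$, and $z^r$ occurs in $\bar g$ by \eqref{eq:occurs}. With \eqref{eq:AB} this gives $-m=\ord_{y_1}F\le-2r$, contradicting $m\le B+r$.

If $A<r$, the dual argument shows that $\bar f\in\C[z]$ and that the slice of $\bar g$ through $0$ is $1$. Hence $\bar f=\bar g=1$, and $F\equiv f+g-1\pmod{\eps^2}$. By Lemma~\ref{lem:root}, $z^m$ occurs in $f$ or in $g$. By \eqref{eq:AB}, either $\deg_{y_n}F>m$ or $\ord_{y_1}F<-m$. Both contradict \eqref{eq:degrees}.

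\smallskip\noindent\emph{Case 2: $A=B=r$ and $m<2r$.}
Here $\deg_{y_n}\bar F\le r$, while $(y_n/y_2)^r$ occurs in $\bar g$. So $\bar f$ does not involve $y_n$, that is, $\bar f=\bar F_{[1,n-1]}$. Dually, $\bar g=\bar F_{[2,n]}$. All exponents in these two polynomials are divisible by $r$. The monomial $z^r$ occurs in $\bar F$, and it can arise only as $(y_j/y_1)^r\cdot(y_n/y_j)^r$ for a middle index $j$. Then $m_{1j}\ge r$ and $m_{jn}\ge r$, so $m\ge2r$. This is a contradiction.

\smallskip\noindent\emph{Case 3: $A=B=r$ and $m=2r$.}
Here $n\ge4$, since $m_{12}<A$. Put $\alpha=r(\delta_{n-1}-\delta_1)$ and $\beta=r(\delta_n-\delta_2)$, and let $c_\nu$ be the coefficient of $y^\nu$ in $\bar F$.

Suppose that $\alpha+\beta=\alpha'+\beta'$, where $y^{\alpha'}$ occurs in $f$ and $y^{\beta'}$ occurs in $g$. Since $\beta'_1\le0$ and $\beta'_{n-1}\le0$, we get $\alpha'_1\ge-r$ and $\alpha'_{n-1}\ge r$. The other coordinates of $\alpha'$ are non-negative and all coordinates sum to $0$, so $\alpha'=\alpha$. Therefore $c_{\alpha+\beta}=c_\alpha c_\beta$. We show that in fact $c_{\alpha+\beta}>c_\alpha c_\beta$.

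A filling of exponent $\alpha$ comes from the diagram without row $n$, so its changes in row $i$ have $l\le m_{i,n-1}$. Its only possible free change is the box $u$ of row $1$ with $l(u)=r$. Hence $c_\alpha=1/(1+\arm(u))$.

Now take a free filling of exponent $\beta$. Row $1$ is constant, because $\beta_1=0$. Row $n-1$ is constant, because $m_{n-1,n}<r$, and so letter $n-1$ occurs in no other row. We may therefore overwrite the last $r$ boxes of row $1$ with letter $n-1$. This adds the change $u$ and multiplies the reduced weight by $c_\alpha$. The map is injective, so its image contributes $c_\alpha c_\beta$ to $c_{\alpha+\beta}$.

There is a further free filling of exponent $\alpha+\beta$. Fill the last $2r$ boxes of row $1$ with $r$ letters $n$ followed by $r$ letters $n-1$, and fill the last $r$ boxes of row $2$ with letter $1$. The distance condition holds because $m=2r$, $A=r$ and $a_1-a_2<rn$. This filling has two changes in row $1$, so it is not in the image. All reduced weights are positive, and the strict inequality follows.
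\end{proof}

\begin{theorem}\label{thm:abs}
If $n\ge3$, $\lambda$ is reduced and $m>0$, then $F$ is irreducible over the algebraic closure of $\K$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:irr}, $F=f_1\dotsm f_p$, where the $f_i$ are absolutely irreducible, have constant term $1$, and are conjugate over $\K$. The algebraic closure of $\K$ is the field of Puiseux series. Its automorphisms over $\K$ preserve valuations and reductions. Suppose that $p>1$.

By Lemma~\ref{lem:faces}, every $F_{[i,j]}$ is also a product of $p$ conjugate polynomials. Comparing degrees in $y_j$ shows that $p$ divides every $m_{ij}$. By \eqref{eq:triangle}, $m_{ik}=m_{ij}+m_{jk}$ for all $i\le j\le k$. In particular some gap is positive. We pass to three consecutive rows, and apply duality if necessary. It remains to show that $F$ is not a product of $p$ conjugates when $n=3$, $B=m_{23}>0$ and $m=m_{12}+B$.

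If $r\le m$, then $m<2r$, and $\bar F=1+\gamma z^r$ with $\gamma>0$ by \eqref{eq:bounds} and \eqref{eq:occurs}. This is not a $p$-th power, whereas $\bar F=\bar f_1^{\,p}$. Hence $m<r$, and every change is costly.

Substitute $(y_1,y_2,y_3)=(\eps^{1/m}/X,\ \eps^{1/B}/Y,\ 1)$. This adds $\nu_1/m+\nu_2/B$ to the valuation of the coefficient of $y^\nu$. We have $\nu_1\ge-m$ and $\nu_2\ge-B$, and equality cannot hold in both because $\nu_3\le m$. So fillings with two or more changes now have positive valuation. A filling with one change has exponent $l(\delta_2-\delta_1)$, $l(\delta_3-\delta_1)$ or $l(\delta_3-\delta_2)$. Its valuation becomes
\[
1+l/B-l/m\ge1,\qquad 1-l/m\ge0\qquad\text{or}\qquad 1-l/B\ge0,
\]
respectively. Therefore the substituted polynomial has integral coefficients, and its reduction is $1+c_1X^m+c_2Y^B$ with $c_1c_2\ne0$. By Eisenstein's criterion at a root of $1+c_1X^m$, this is irreducible in $\C[X^{\pm1},Y^{\pm1}]$.

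By Gauss's lemma, the substituted factors also have integral coefficients. Their reductions all have the same support. So either all of them are units in $\C[X^{\pm1},Y^{\pm1}]$ or none is, and both possibilities contradict irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Repeated use of Proposition~\ref{prop:product} gives \eqref{eq:main}. Let $F$ and the $m_{ij}$ now be those of $\lambda^\circ$. By \eqref{eq:m} and \eqref{eq:degrees}, the smallest exponent of $y_j$ in $\E^\sigma_{\lambda^\circ}$ is
\[
\lambda^\circ_{\pi_j}-m_{jn}=\min\lambda+[\pi_j>\pi_n],
\]
which is its exponent in $M^\sigma_\lambda$. So $I$ is a homogeneous polynomial that is divisible by no variable, and it equals $F$ times a monomial. If $m=0$, then $I=1$. Otherwise, a proper factorization of $I$ would write $F$ as a product of two Laurent polynomials in the $z_k$, neither of them a monomial. As $F$ has constant term $1$, this would give a proper factorization of $F$ into polynomials. Theorems~\ref{thm:irr} and~\ref{thm:abs} therefore prove the claims about $I$.

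Finally, let $n\ge3$ and $1\le k<n$. We show by induction that $\el_k(x_1^r,\dotsc,x_n^r)$ is absolutely irreducible. Inverting the variables shows that the statements for $k$ and $n-k$ are equivalent, so assume $k\le n-2$. For $n=3$ the polynomial defines a smooth plane curve. For $n>3$, setting $x_n=0$ gives an irreducible homogeneous polynomial of the same degree.
\end{proof}

\subsection{Discussion}

Theorem~\ref{thm:main} treats $t$ as an indeterminate. Absolute irreducibility of a form is an open condition. So for $n\ge3$ and fixed $q$, $\lambda$ and $\sigma$, \eqref{eq:main} is also the complete factorization for all but finitely many $t\in\C$. Exceptional values do occur: if $r=\infty$, then $\E^\sigma_\lambda(\x;q,1)$ is a monomial by \eqref{eq:leading}.

\begin{question}
At $q=1$, does a non-constant factor $I$ stay irreducible for every real $t>0$? What are its irreducible factors at $t=0$?
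\end{question}

The hypothesis $q\ne0$ enters through duality and through the principle ($*$). This leaves open the other specialization considered in \cite{AS19}.

\begin{question}
What are the irreducible factors of the $t$-atoms $\E^\sigma_\lambda(\x;0,t)$?
\end{question}

\end{document}
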